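\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Gaussian estimation of fractional time series\\ with unrestricted memory parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Existing consistency results for the conditional sum of squares estimate of a fractional time series model confine the memory parameters to a compact set. We remove this restriction. In scalar and bivariate models, the global minimizer over all real memory parameters is strongly consistent whenever the innovations are stationary ergodic white noise with finite variance and the short memory transfer function is continuous, invertible and identified. In higher dimensions this statement is false, as we show by example. It becomes true in every dimension if the short memory component is vector ARMA, or if its transfer function is H\"older continuous and the innovations are regular (for instance, martingale differences or strongly mixing). For conditionally homoscedastic martingale differences, asymptotic normality holds with no moment beyond the second.
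\end{abstract}

\section{Introduction}

In a fractional model, one real number per series determines whether that series is antipersistent, has short or long memory, or is nonstationary. We consider an observable $r\times1$ process $x_t$ given by
\begin{align}
x_t&=\Lambda^{-1}(\delta_0)\{u_t1(t>0)\}, & t&=0,\pm1,\ldots,\label{m1}\\
u_t&=\Theta(L;\vp_0)\ve_t, & t&=0,\pm1,\ldots.\label{m2}
\end{align}
Here $L$ is the lag operator, $\Lambda(\delta)=\diag\{(1-L)^{\delta_1},\ldots,(1-L)^{\delta_r}\}$, $\ve_t$ is white noise, and $\Theta(z;\vp)$ is a known matrix power series in $z$ that depends on a $p\times1$ vector $\vp$. The memory parameters $\delta_{0i}$ are arbitrary real numbers. Rational $\Theta$ gives the vector fractional ARIMA (FARIMA) model.

For $\tau=(\delta',\vp')'$ put $\Phi=\Theta^{-1}$ and
\[
\ve_t(\tau)=\Phi(L;\vp)\Lambda(\delta)x_t,\qquad
\Sigma_n(\tau)=\frac1n\sum_{t=1}^n\ve_t(\tau)\ve_t(\tau)',\qquad
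R_n(\tau)=\det\Sigma_n(\tau).
\]
The Gaussian pseudo-maximum likelihood, or conditional sum of squares, estimate of $\tau_0$ is
\begin{equation}\label{est}
\widehat\tau=\mathop{\arg\min}_{\tau\in\mathcal T}R_n(\tau),\qquad \mathcal T=\mathcal D\times\Psi,
\end{equation}
where $\Psi\subset\R^p$ is compact, $\mathcal D\subset\R^r$ is closed and $\tau_0\in\mathcal T$. The case of main interest is $\mathcal D=\R^r$.

For short memory models, strong consistency of Gaussian estimates needs little more than ergodicity, finite variance and continuity \cite{hannan,dh}. Robinson \cite{rob} obtained a result of this kind for $\widehat\tau$ in stationary long memory models, and \cite{bes} treated uncorrelated FARIMA innovations on a subinterval of the stationary region. The use of $\widehat\tau$ under nonstationarity was advocated in \cite{beran}. The obstacle to a proof is that $R_n(\tau)$ diverges on part of a large parameter set. Hualde and Robinson \cite{hr} established weak consistency and asymptotic normality for $r=1$ and $\mathcal D$ any compact interval. They assumed smooth $\Theta$ and martingale difference innovations with constant conditional moments up to order four. Nielsen \cite{nielsen} extended their result to vector series. For scalar series, \cite{chi} obtained moment bounds and strong consistency for FARIMA models with independent innovations and higher moments, \cite{cnt} allowed heteroscedasticity, and \cite{hn} and \cite{km} added deterministic terms. In all this work on fractional models, $\mathcal D$ is compact. The user must thus supply bounds known to contain $\delta_0$, and the theory says nothing about the global minimum of $R_n$.

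We show that no bounds are needed, and that for $r\le2$ the classical short memory conditions suffice for strong consistency. For $r\ge3$ these conditions suffice when $\mathcal D$ is compact, but not when $\mathcal D=\R^r$. In the latter case it is enough to add a mild condition that holds, for example, in every vector FARIMA model.

Unbounded $\mathcal D$ raises a new difficulty for vector series. The largest eigenvalue of $\Sigma_n(\tau)$ grows exponentially in $|\delta-\delta_0|$, but the smallest might decay even faster. We bound the smallest eigenvalue in two ways. For very large $|\delta-\delta_0|$ we use only finitely many initial observations. Otherwise we use frequencies near $\pi/3$, where the gain of $(1-L)^\delta$ equals one for every $\delta$.

Section \ref{s2} gives the assumptions, the two limit theorems and their proofs. Section \ref{s3} contains the counterexample, and Section \ref{s4} some comments. Four lemmas are stated and proved in Section \ref{s5}.

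\section{Consistency and asymptotic normality}\label{s2}

\subsection{Consistency of $\widehat\tau$}

Let $\F_t$ be the $\sigma$-field generated by $\ve_s$, $s\le t$, and let $\F_{-\infty}=\bigcap_t\F_t$.

\begin{itemize}
\item[A1.]
(i) $\Theta(z;\vp)$ is continuous on $\{|z|\le1\}\times\Psi$ and analytic in $|z|<1$, with real coefficients, $\Theta(0;\vp)=I_r$, and $\det\Theta(z;\vp)\ne0$ for $|z|\le1$;

(ii) $\Theta(\cdot;\vp)\ne\Theta(\cdot;\vp_0)$ for $\vp\in\Psi$, $\vp\ne\vp_0$.
\item[A2.] The $\ve_t$ are stationary and ergodic, with $E\ve_t=0$ and $E\ve_t\ve_s'=\Sigma_01(t=s)$, where $\Sigma_0$ is finite and positive definite.
\end{itemize}

For $r=1$, A1 follows from the first assumption of \cite{hr} and the uniform coefficient bounds used there. It asks for no smoothness. Assumption A2 involves no martingale property, mixing or higher moments. The series in (\ref{m2}) converges in mean square, and $u_t$ is stationary and ergodic.

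\begin{itemize}
\item[A3.] At least one of the following holds:

(i) $r\le2$;

(ii) the differences $\delta_i-\delta_j$ are bounded on $\mathcal D$;

(iii) $\Phi(z;\vp)=P(z;\vp)/q(z;\vp)$, where $P$ is a matrix polynomial and $q$ a scalar polynomial in $z$, both of bounded degree, and $q$ is continuous in $\vp$ and has no zeros in $|z|\le1$;

(iv) $\Theta(e^{\ii\lambda};\vp)$ is H\"older continuous in $\lambda$ with some exponent $\varsigma\in(0,1]$, uniformly in $\vp$, and $E(\ve_0\mid\F_{-\infty})=0$.
\end{itemize}

Condition (ii) covers compact $\mathcal D$, and also a common unrestricted memory parameter. Condition (iii) covers vector ARMA $u_t$. The last requirement in (iv) is known as regularity. It holds for martingale differences, for strongly mixing sequences whatever the mixing rate, and for causal functions of independent and identically distributed variables.

\begin{theorem}\label{t1}
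Let (\ref{m1}), (\ref{m2}), \textup{A1} and \textup{A2} hold. Then, almost surely, the minimum in (\ref{est}) is attained for all large $n$. If \textup{A3} also holds, then for any choice of minimizers, as $n\to\infty$,
\[
\widehat\tau\to\tau_0,\qquad \Sigma_n(\widehat\tau)\to\Sigma_0\qquad\text{almost surely}.
\]
\end{theorem}

We first set up notation. The letters $K$ and $c$ denote generic large and small positive constants, which may depend on the sample path but not on $n$ or $\tau$. An asterisk denotes conjugate transposition. Let $\Hc$ be the space of matrix functions, of whatever size is needed, that are analytic in $|z|<1$ and continuous in $|z|\le1$. It carries the supremum norm $\|\cdot\|_\infty$.

For a sequence $v_t$ write
\[
v(z)=\sum_{t\ge1}v_tz^{t-1},\qquad M_n(v)=\frac1n\sum_{t=1}^nv_tv_t',\qquad \|v\|_n^2=\tr M_n(v).
\]
For a real power series $G$, let $G[v]$ be the sequence whose generating function is $G(z)v(z)$. Its first $n$ terms do not involve $v_t$ for $t>n$. Setting those $v_t$ to zero and using Parseval's identity, we get
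\begin{equation}\label{con}
\|G[v]\|_n\le\|G\|_\infty\|v\|_n,\qquad M_n(k[v])\le M_n(v)\quad\text{for scalar $k$ with }\|k\|_\infty\le1.
\end{equation}
Matrix inequalities are in the nonnegative definite order. With
\[
d=\delta_0-\delta,\qquad m=\max_i|d_i|,\qquad D(z)=\diag\{(1-z)^{-d_i}\},\qquad G_\tau(z)=\Phi(z;\vp)D(z),
\]
the residual sequence is $\ve(\tau)=G_\tau[u]$. Put $\Theta_0=\Theta(\cdot;\vp_0)$. The spectral density matrix of $u_t$ is $f(\lambda)=(2\pi)^{-1}\Theta_0(e^{\ii\lambda})\Sigma_0\Theta_0(e^{\ii\lambda})^*$, and $cI_r\le f\le KI_r$. In place of the periodogram we use the matrix measure
\[
\mu^v_\rho(d\lambda)=\frac{1-\rho^2}{2\pi}\,v(\rho e^{\ii\lambda})v(\rho e^{\ii\lambda})^*\,d\lambda,\qquad 0<\rho<1,
\]
and write $\mu_\rho=\mu_\rho^u$. Functions of $z$ that are integrated against $\mu_\rho$ are evaluated at $z=\rho e^{\ii\lambda}$.

\begin{proof}[Proof of Theorem \ref{t1}]
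Fix a sample path on which the conclusions of Lemmas \ref{l1}--\ref{l3} hold, and also that of Lemma \ref{l4} in case A3(iv). Let $\sigma_{\min}$ and $\sigma_{\max}$ be the extreme eigenvalues of $\Sigma_n(\tau)$. By Lemma \ref{l2} there is an integer $K_0$ such that
\begin{equation}\label{min}
\sigma_{\min}\ge n^{-1}(2+m)^{-K_0}\qquad\text{for all $\tau$ and all }n\ge K_0.
\end{equation}
No component of $u_t$ vanishes for all $t\ge1$. If $u_{it}$ is first nonzero at $t=t_i$, then the coefficient of $z^{t_i+j-1}$ in $(1-z)^{-d_i}u_i(z)$ is a polynomial in $d_i$ of exact degree $j$. Also $\|D[u]\|_n\le K\|\ve(\tau)\|_n$ by (\ref{con}). Hence, for each $j$, there is $c_j>0$ such that $\sigma_{\max}\ge c_jm^{2j}/n$ whenever $m$ and $n$ both exceed a threshold depending on $j$. For such $m$ and $n$,
\begin{equation}\label{poly}
R_n(\tau)\ge\sigma_{\max}\sigma_{\min}^{r-1}\ge c_jn^{-r}m^{2j}(2+m)^{-K_0(r-1)}.
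\end{equation}
Take $2j>K_0(r-1)$. For each large $n$ the continuous function $R_n$ then tends to infinity with $m$, so its minimum is attained.

By Lemma \ref{l1}(i), $\Sigma_n(\tau_0)\to\Sigma_0$. Consider any sequence of pairs $(n,\tau)$ with $n\to\infty$ and $\tau\in\mathcal T$. We suppress the index of the sequence. Consistency follows once we show that
\begin{align}
\liminf R_n(\tau)&>\det\Sigma_0 &&\text{if }\tau\to\tau^\infty\ne\tau_0,\label{ca}\\
R_n(\tau)&\to\infty &&\text{if }m\to\infty.\label{cb}
\end{align}

\emph{Proof of (\ref{ca}).} Let $\tau\to\tau^\infty$, and fix $b>\max_i|d_i^\infty|$. For $\eta>0$ put
\[
k_\eta(z)=\Big(\frac{1-z}{1+\eta-z}\Big)^b.
\]
Since $\operatorname{Re}(1-z)\ge0$ on the disc, $\|k_\eta\|_\infty\le1$. Moreover, $k_\eta G_\tau\to k_\eta G_{\tau^\infty}$ in $\Hc$. By (\ref{con}) and Lemma \ref{l1}(i),
\begin{equation}\label{low}
\Sigma_n(\tau)\ge M_n\big((k_\eta G_\tau)[u]\big)\to\sum_{j=0}^\infty C_j(\eta)\Sigma_0C_j(\eta)',
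\end{equation}
where the $C_j(\eta)$ are the Taylor coefficients of $k_\eta G_{\tau^\infty}\Theta_0$. As $\eta\to0$ they converge to the coefficients $C_j$ of $G_{\tau^\infty}\Theta_0$, and $C_0=I_r$. Thus, for every $j\ge1$,
\[
\liminf R_n(\tau)\ge\det(\Sigma_0+C_j\Sigma_0C_j').
\]
This exceeds $\det\Sigma_0$ unless $C_j=0$. If $C_j=0$ for all $j\ge1$, then
\[
\diag\{(1-z)^{-d_i^\infty}\}=\Theta(z;\vp^\infty)\Theta_0^{-1}(z).
\]
The right side is bounded and has a bounded inverse, so $d^\infty=0$. Then $\vp^\infty=\vp_0$ by A1(ii). This proves (\ref{ca}).

\emph{Proof of (\ref{cb}).} It is enough to show that every subsequence has a further subsequence along which $R_n(\tau)\to\infty$. We therefore pass to subsequences freely, and distinguish three cases.

\emph{Case 1: $m>n^{1/3}$.} Here $n^{-r}>m^{-3r}$, and (\ref{poly}) with $j$ large gives the result.

\emph{Case 2: $m\le n^{1/3}$ and $m/\log n\to\infty$.} Put $\ell=[n/m^2]$ and $\rho=1-1/\ell$, so that $\rho\to1$. Choose $i$ with $|d_i|=m$. Summing the bound of Lemma \ref{l3} over the coordinate vectors, and using $|G_\tau(z)u(z)|\ge c|D(z)u(z)|$, we obtain
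\[
\tr\Sigma_n(\tau)\ge\frac c{m^2}\int_B|1-z|^{-2d_i}\,d(\mu_\rho)_{ii}-Ke^{-m^2}.
\]
If $d_i=m$, take $B=[0.3,0.4]$, on which eventually $1/4\le|1-z|\le1/2$. If $d_i=-m$, take $B=[2,3]$, on which eventually $|1-z|\ge3/2$. In either case the integrand is at least $(9/4)^m$, and $(\mu_\rho)_{ii}(B)$ has a positive limit by Lemma \ref{l1}(ii). Thus, eventually,
\begin{equation}\label{max}
\sigma_{\max}\ge2^m.
\end{equation}
By (\ref{min}), $\log R_n(\tau)\ge m\log2-K\log n\to\infty$.

\emph{Case 3: $m=O(\log n)$.} Define $\ell$ and $\rho$ as before. The bound (\ref{max}) still holds, but (\ref{min}) is now too weak. Let $a$ be a unit eigenvector for $\sigma_{\min}$, and put
\[
\psi(z)=a'\Phi(z;\vp),\qquad g(z)=\psi(z)D(z).
\]
We have $|\psi(z)|\ge c$, and we may suppose that $\psi\to\psi^\infty$ in $\Hc$. Given a small $\epsilon>0$, choose an arc $B$ centred at $\pi/3$ such that eventually
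\[
\big|\log|1-z|\big|\le\epsilon\qquad\text{for }z=\rho e^{\ii\lambda},\ \lambda\in B.
\]
This is possible because $|1-e^{\ii\pi/3}|=1$. We shall show that, along a subsequence,
\begin{equation}\label{key}
\int_Bg\,d\mu_\rho\,g^*\ge ce^{-\kappa\epsilon m},
\end{equation}
where $\kappa$ does not depend on $\epsilon$. Lemma \ref{l3} then gives $\sigma_{\min}\ge cm^{-2}e^{-\kappa\epsilon m}$. If $\epsilon$ is so small that $(r-1)\kappa\epsilon<\log2$, this bound and (\ref{max}) give $R_n(\tau)\to\infty$.

\emph{Proof of (\ref{key}) under} A3(i), (ii) \emph{or} (iii). We shall find an index $i_0$, positive numbers $\gamma$ (varying along the sequence) and a fixed closed subarc $B'\subset B$ of positive length such that, uniformly on $B'$,
\begin{equation}\label{dom}
\frac{g(z)}{\gamma(1-z)^{-d_{i_0}}}\to h(\lambda),\qquad \gamma|1-z|^{-d_{i_0}}\ge ce^{-\epsilon m},
\end{equation}
where $h$ is continuous and not identically zero. By Lemma \ref{l1}(ii), $\int_{B'}h\,d\mu_\rho\,h^*\to\int_{B'}hfh^*d\lambda>0$. So (\ref{dom}) implies (\ref{key}) with $\kappa=2$. Recall that a nonzero element of $\Hc$ cannot vanish on an arc of the unit circle.

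Under (i) or (ii), take $\gamma=1$ and any $i_0$ with $\psi^\infty_{i_0}\not\equiv0$. If all the $d_i-d_{i_0}$ are bounded, we may suppose that they converge, and (\ref{dom}) holds with $B'=B$. Otherwise $r=2$, and we may suppose that $d_i-d_{i_0}$ tends to $+\infty$ or to $-\infty$ for the other index $i$. Then $|1-z|^{d_{i_0}-d_i}\to0$ uniformly on a subarc $B'$ lying strictly to one side of $\pi/3$, and again (\ref{dom}) holds.

Under (iii), put $\gamma_i=\|\psi_i\|_\infty$, so that $\max_i\gamma_i\ge c$. Passing to a subsequence, we may suppose that each $\gamma_i$ is always zero or always positive, and we discard the indices of the first kind. The functions $q\psi_i/\gamma_i$ are uniformly bounded polynomials of bounded degree. So we may suppose that each $\psi_i/\gamma_i$ converges in $\Hc$ to a function of norm one.

Consider the affine functions $\chi_i(y)=\log\gamma_i-d_iy$. For each pair $(i,j)$ we may suppose one of two things. Either both coefficients of $\chi_i-\chi_j$ converge, or the norm of the coefficient vector diverges and $\chi_i-\chi_j$ divided by this norm converges to a nonzero affine function. The limits of the second kind have finitely many zeros in all. Choose $B'$ so that $\log|1-e^{\ii\lambda}|$ avoids these zeros for $\lambda\in B'$. At $y=\log|1-z|$, each $\chi_i-\chi_j$ then converges uniformly on $B'$ to a finite limit, to $+\infty$ or to $-\infty$. By transitivity there is an $i_0$ such that no $\chi_i-\chi_{i_0}$ tends to $+\infty$. With $\gamma=\gamma_{i_0}$, each ratio $(\gamma_i/\gamma)(1-z)^{d_{i_0}-d_i}$ converges uniformly on $B'$. Also $\chi_{i_0}\ge\max_i\chi_i-K\ge-\epsilon m-K$ there. This proves (\ref{dom}).

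\emph{Proof of (\ref{key}) under} A3(iv). Divide $B$ into $N=\lceil e^{3\epsilon m/\varsigma}\rceil$ equal subarcs. Since $m=O(\log n)$, eventually $N\le\ell^{1/4}$, provided $\epsilon$ is small enough. By Lemma \ref{l4}, one of these subarcs, $J$, satisfies $\|\mu_\rho(J)-\int_Jf\,d\lambda\|=o(|J|)$. Therefore
\[
c|J|I_r\le\mu_\rho(J)\le K|J|I_r.
\]
On $B$ we have $\|D\|\le e^{\epsilon m}$, $\|D^{-1}\|\le e^{\epsilon m}$ and $\|\partial D/\partial\lambda\|\le Kme^{\epsilon m}$. Being a Poisson average of its boundary values, $\psi(\rho e^{\ii\lambda})$ is uniformly H\"older continuous in $\lambda$ with exponent $\varsigma$. If $g_J$ is the value of $g$ at the midpoint of $J$, it follows that
\[
|g_J|\ge ce^{-\epsilon m},\qquad \sup_J|g-g_J|\le Ke^{\epsilon m}(N^{-\varsigma}+m/N)\le Kme^{-2\epsilon m}=o(|g_J|).
\]
Since $|gu|^2\ge\frac12|g_Ju|^2-|g-g_J|^2|u|^2$, we get $\int_Jg\,d\mu_\rho\,g^*\ge c|J||g_J|^2$. This is (\ref{key}) with $\kappa=2+3/\varsigma$, and the proof of (\ref{cb}) is complete.

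Finally, apply (\ref{low}) with $\tau=\widehat\tau\to\tau_0$ and let $\eta\to0$. This gives $\Sigma_n(\widehat\tau)\ge\Sigma_0-o(1)I_r$. Since $\det\Sigma_n(\widehat\tau)\le R_n(\tau_0)\to\det\Sigma_0$, it follows that $\Sigma_n(\widehat\tau)\to\Sigma_0$.
\end{proof}

\subsection{Asymptotic normality of $\widehat\tau$}

We take $\widehat\tau$ to be measurable, and write $\partial_i$ for differentiation in the $i$th element of $\tau$. Let $\Phi_j$ be the Taylor coefficients of $\Phi(z;\vp_0)$, and define
\[
\zeta_{it}=(\partial_iG_{\tau_0})(L)\,u_t,\qquad i=1,\ldots,r+p,
\]
with no truncation. Let $A$ and $V$ be the matrices with elements
\[
A_{ik}=E(\zeta_{it}'\Sigma_0^{-1}\zeta_{kt}),\qquad V_{ik}=E(\zeta_{it}'\Sigma_0^{-1}\ve_t\ve_t'\Sigma_0^{-1}\zeta_{kt}).
\]

\begin{itemize}
\item[A4.]
(i) $\tau_0$ is an interior point of $\mathcal T$;

(ii) near $\vp_0$, $\Phi(z;\vp)$ has first and second derivatives in $\vp$ that are jointly continuous in $(z,\vp)$ for $|z|\le1$, and $\sum_jj\|\Phi_j\|^2<\infty$;

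(iii) $E(\ve_t\mid\F_{t-1})=0$, and either $E(|\ve_t|^2\mid\F_{t-1})$ is bounded or $E|\ve_t|^4<\infty$;

(iv) $A$ is nonsingular.
\end{itemize}

Under (ii), $\partial_iG_{\tau_0}$ has square summable coefficients and vanishes at $z=0$. So $\zeta_{it}$ is a well defined linear function of $\ve_s$, $s<t$. For $r=1$, $A$ is the matrix that appears in Theorem 2.2 of \cite{hr}.

\begin{theorem}\label{t2}
Let (\ref{m1}), (\ref{m2}) and \textup{A1--A4} hold. Then, as $n\to\infty$,
\[
n^{1/2}(\widehat\tau-\tau_0)\to_dN(0,A^{-1}VA^{-1}).
\]
If $E(\ve_t\ve_t'\mid\F_{t-1})=\Sigma_0$, then no moment beyond the second is required and the limit is $N(0,A^{-1})$.
\end{theorem}

\begin{proof}
The last assertion follows from the first, because in that case $V=A$. Put $Q_n=\frac12\log R_n$. By Theorem \ref{t1} and the mean value theorem applied to each element of the gradient, it suffices to show that
\begin{align}
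n^{1/2}\,\partial Q_n(\tau_0)/\partial\tau&\to_dN(0,V),\label{score}\\
\partial^2Q_n(\bar\tau)/\partial\tau\,\partial\tau'&\to_pA\qquad\text{whenever }\bar\tau\to_p\tau_0.\label{hess}
\end{align}

\emph{Proof of (\ref{score}).} Every square integrable linear function $\zeta$ of $\ve_s$, $s<t$, satisfies
\begin{equation}\label{mom}
E|\ve_t|^2|\zeta|^2\le KE|\zeta|^2.
\end{equation}
This is immediate if the conditional variance is bounded. Under finite fourth moments it follows from the Cauchy inequality, because Burkholder's and Minkowski's inequalities give $E|\zeta|^4\le K(E|\zeta|^2)^2$. In particular, $V$ is finite.

We have $\partial_iQ_n(\tau)=\tr\{\Sigma_n^{-1}(\tau)\,n^{-1}\sum_t\partial_i\ve_t(\tau)\ve_t(\tau)'\}$. Write $\dot\ve_{it}=\partial_i\ve_t(\tau_0)$. Because $f$ is bounded,
\[
E|\dot\ve_{it}-\zeta_{it}|^2\to0,\qquad E|\ve_t(\tau_0)-\ve_t|^2\le K\sum_{j\ge t}\|\Phi_j\|^2=o(t^{-1})
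\]
as $t\to\infty$. Now
\[
\frac1{\sqrt n}\sum_{t=1}^n\{\dot\ve_{it}\ve_t(\tau_0)'-\zeta_{it}\ve_t'\}
=\frac1{\sqrt n}\sum_{t=1}^n(\dot\ve_{it}-\zeta_{it})\ve_t'+\frac1{\sqrt n}\sum_{t=1}^n\dot\ve_{it}\{\ve_t(\tau_0)-\ve_t\}'.
\]
The first term on the right is a normalized sum of martingale differences, and its mean square is $o(1)$ by (\ref{mom}). The expected norm of the second is $n^{-1/2}\sum_{t\le n}o(t^{-1/2})=o(1)$. Since $\Sigma_n(\tau_0)\to\Sigma_0$ and $n^{-1/2}\sum_t\zeta_{it}\ve_t'=O_p(1)$,
\[
n^{1/2}\partial_iQ_n(\tau_0)=n^{-1/2}\sum_{t=1}^n\zeta_{it}'\Sigma_0^{-1}\ve_t+o_p(1).
\]
Then (\ref{score}) follows from the Cram\'er--Wold device and the central limit theorem for stationary ergodic martingale differences with finite variance \cite{bill}.

\emph{Proof of (\ref{hess}).} Let $v=(1-z)^{-1/4}[u]$, and let $\widetilde v_t=(1-L)^{-1/4}u_t$ be its untruncated version. The process $\widetilde v_t$ is stationary and ergodic, with spectral density $|1-e^{\ii\lambda}|^{-1/2}f(\lambda)$. Since $E|v_t-\widetilde v_t|^2\to0$, we have $\|v-\widetilde v\|_n\to_p0$.

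Let $H_\tau$ be obtained by stacking $(1-z)^{1/4}G_\tau$ and its first and second derivatives in $\tau$. Then $H_\tau[v]$ stacks $\ve(\tau)$ and its derivatives. On a closed ball about $\tau_0$ of sufficiently small radius, less than $1/4$, the map $\tau\mapsto H_\tau$ is continuous into $\Hc$. By (\ref{con}), and Lemma \ref{l1}(i) applied to $\widetilde v$, the matrix $M_n(H_\tau[v])$ converges in probability, uniformly on this ball, to a continuous limit.

At $\tau_0$ the limiting cross moments of $\ve_t(\tau)$ with its derivatives are zero, because $G_{\tau_0}\Theta_0=I_r$ while the derivatives of $G_\tau$ vanish at $z=0$. The only term of $\partial_i\partial_kQ_n$ that does not contain such a cross moment is $\tr\{\Sigma_n^{-1}n^{-1}\sum_t\partial_i\ve_t(\tau)\partial_k\ve_t(\tau)'\}$. Its limit at $\tau_0$ is $A_{ik}$.
\end{proof}

\section{A multivariate counterexample}\label{s3}

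One would like to omit A3 altogether. The next result shows that this is impossible for every $r$ not covered by A3(i), even with bounded innovations and an analytic transfer function. The innovations are generated by a skew shift of the torus (see \cite{furst}).

\begin{theorem}\label{t3}
For every $r\ge3$ there is a model satisfying \textup{A1} and \textup{A2}, with $\mathcal D=\R^r$, with $\ve_t$ bounded, and with $\Theta(z;\vp)$ analytic and uniformly bounded in $|z|<2$, such that $|\widehat\delta|\to\infty$ almost surely along a nonrandom sequence of sample sizes.
\end{theorem}

\begin{proof}
Take $r=3$ first. Let $\mathcal K$ be the set of pairs $\beta=(\beta_1,\beta_3)$ of real power series with zero constant term whose $j$th coefficients are at most $e^{-j}$ in modulus. This set is compact in $\Hc$. Put
\[
\Phi=\begin{pmatrix}1&0&0\\ \beta_1&1&\beta_3\\0&0&1\end{pmatrix},\qquad \Theta=\Phi^{-1}=2I_3-\Phi,
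\]
and let the true value be $\beta=0$, so that $u_t=\ve_t$. Every nonempty compact metric space is a continuous image of the Cantor set \cite[Theorem 4.18]{kech}. For $l\ge1$, map a Cantor set in $[2\cdot4^{-l},3\cdot4^{-l}]$ continuously onto $\{\beta\in\mathcal K:2^{-l}\le\|\beta\|_\infty\le2^{1-l}\}$, and map $\vp_0=0$ to $\beta=0$. This parameterizes $\mathcal K$ by a compact $\Psi\subset\R$, and A1 holds.

Let $X$ and $Y$ be uniform on $[0,1)$ and let $S$ be a symmetric random sign, all three independent. For real $\alpha$ define
\[
w_t=\sqrt2\exp\big[2\pi\ii\{Y+tX+\alpha t(t-1)/2\}\big],\qquad
\ve_t=\big(\operatorname{Re}w_t,\ S(-1)^t\operatorname{Re}w_t,\ \operatorname{Im}w_t\big)'.
\]
As $Ew_tw_s=0$ and $Ew_t\bar w_s=2\cdot1(t=s)$, the $\ve_t$ are white noise with $\Sigma_0=I_3$. They are generated by the measure preserving map $(X,Y,S)\mapsto(X+\alpha,Y+X,-S)$, addition being modulo one. For irrational $\alpha$, comparison of Fourier coefficients shows that $(X,Y)\mapsto(X+2\alpha,Y+2X+\alpha)$ has only constant invariant functions. Hence the first map is ergodic, and A2 holds.

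Suppose for the moment that $\alpha=b/q$, where $q\ge2$ is a power of two and $b$ is odd. Then $w_{t+q}=-e^{2\pi\ii qX}w_t$, so that
\[
w_t=\sum_{j=0}^{q-1}W_je^{\ii\lambda_jt},\qquad \lambda_j=2\pi\{X+(j+\tfrac12)/q\}.
\]
The recursion $w_{t+1}=w_te^{2\pi\ii(X+tb/q)}$ gives $|W_j|=|W_{j-b}|$, with indices taken modulo $q$. So no $W_j$ is zero. Almost surely, the set $Z=\{e^{\pm\ii\lambda_j}\}$ has $2q$ elements, none of which satisfies $|1-z|=1$. Also $Z=-Z$, as $q$ is even. Therefore
\[
\ve_{it}=\sum_{z\in Z}e_i(z)z^{-t},\qquad e_i(\bar z)=\overline{e_i(z)},\qquad e_1(z)e_3(z)\ne0.
\]
For a positive integer $M$, let $\beta_1$ and $\beta_3$ be the polynomials of degree at most $2q$ that vanish at zero and take on $Z$ the values
\[
(\beta_1(z),\beta_3(z))=
\begin{cases}
\big(-(1-z)^{-M}e_2(z)/e_1(z),\ 0\big),&|1-z|>1,\\
\big(0,\ -(1-z)^{M}e_2(z)/e_3(z)\big),&|1-z|<1.
\end{cases}
\]
Their coefficients are real, and tend to zero almost surely as $M\to\infty$. Thus $\Pr(\beta\in\mathcal K)\to1$. At this $\beta$ and at $\delta=\delta_0+(2M,M,0)'$, the second residual is
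\[
\beta_1(L)(1-L)^{2M}\ve_{1t}+(1-L)^M\ve_{2t}+\beta_3(L)\ve_{3t}=0\qquad\text{for }t>2M+2q.
\]
When $\beta\in\mathcal K$, all residuals are at most $K4^M$ in modulus. Hadamard's inequality then gives
\begin{equation}\label{had}
R_n(\tau)\le K16^{3M}(M+q)/n,
\end{equation}
with $K$ an absolute constant.

We now take $\alpha=\sum_k1/q_k$, where $q_1=2$ and the $q_k$ are increasing powers of two, chosen inductively. Given $q_1,\ldots,q_k$, apply the preceding construction to $\alpha_k=\sum_{j\le k}1/q_j$. Choose $M_k$ so that $\Pr(\beta\in\mathcal K)\ge1-2^{-k}$. Then choose $n_k>n_{k-1}$ so that the bound in (\ref{had}) is at most $1/(2k)$. For these values of $M$ and $n$, $R_n(\tau)$ is continuous in $\alpha$, uniformly in $X$, $Y$, $S$ and $\beta\in\mathcal K$. Choose $q_{k+1}>q_k^k$ so large that moving $\alpha_k$ by at most $2/q_{k+1}$ changes $R_{n_k}(\tau)$ by at most $1/(2k)$.

The resulting $\alpha$ is irrational, since its binary expansion is not eventually periodic. By the Borel--Cantelli lemma, almost surely $\inf_{\mathcal T}R_{n_k}\le1/k$ for all large $k$. On the other hand, (\ref{low}) requires only A1 and A2, and shows that $\liminf R_n(\tau)\ge\det\Sigma_0=1$ along any bounded sequence $\tau$. Hence the minimizers at the sample sizes $n_k$ leave every compact set.

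For $r>3$, append to $\ve_t$ independent sequences of independent symmetric signs, append an identity block to $\Phi$, and set the additional $\delta_i$ equal to $\delta_{0i}$. Ergodicity and the bound (\ref{had}) are preserved.
\end{proof}

\section{Further comments and extensions}\label{s4}

(1) When $\mathcal D=\R^r$, the objective function depends on $\delta$ and $\delta_0$ only through $\delta-\delta_0$, and the set over which this difference ranges does not depend on $\delta_0$. If ties are broken equivariantly, the finite sample distribution of $\widehat\tau-\tau_0$ is therefore free of $\delta_0$. Theorems \ref{t1} and \ref{t2} then hold uniformly in $\delta_0\in\R^r$. This exact invariance is lost when $\mathcal D$ is compact.

(2) Linear restrictions on the memory parameters, such as equality of some of them, define a closed set $\mathcal D$ and are covered by Theorem \ref{t1}. The proof of Theorem \ref{t2} applies to the free parameters without change.

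(3) The set $\Psi$ cannot simply be enlarged to the whole invertible region. If $r=1$, $\Phi(z;\vp)=1-\vp z$ and $\vp_0=0$, then the residuals at $(\delta_0-1,\vp)$ converge to those at $\tau_0$ as $\vp\to1$.

(4) In \cite{hr}, values of $\delta$ below $\delta_0-1/2$ are handled through a limiting Gaussian process indexed by $\delta$, whose square is asserted to have an almost surely positive infimum. That process is continuous and changes sign with positive probability, so the step needs repair. The proof of (\ref{ca}) avoids it, and does not have to distinguish between the two sides of $\delta_0-1/2$.

(5) Theorem \ref{t3} shows that regularity cannot be deleted from A3(iv). We do not know whether H\"older continuity can be. We have also not treated the deterministic terms of \cite{hn,km} or the unconditional heteroscedasticity of \cite{cnt}.

\section{Technical lemmas}\label{s5}

Part (i) of the first lemma rests on the polynomial approximation argument of Hannan \cite{hannan}. The second is a quantitative form of the linear independence of exponential polynomials. The fourth uses the decomposition of a regular process into martingale differences, which was applied to Fourier transforms by Peligrad and Wu \cite{pw}.

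\begin{lemma}\label{l1}
Let $v_t$ be stationary and ergodic, with zero mean, finite variance and spectral density matrix $f_v$, so that $Ev_{t+h}v_t'=\int_{-\pi}^\pi e^{-\ii h\lambda}f_v(\lambda)\,d\lambda$. With probability one:

\textup{(i)} on every compact set of functions $G\in\Hc$ with real coefficients, uniformly,
\[
M_n(G[v])\to\int_{-\pi}^\pi G(e^{\ii\lambda})f_v(\lambda)G(e^{\ii\lambda})^*\,d\lambda;
\]

\textup{(ii)} $\int_Bh\,d\mu^v_\rho\to\int_Bhf_v\,d\lambda$ as $\rho\to1$, for every closed arc $B$ and every continuous scalar function $h$ on $B$.
\end{lemma}

\begin{proof}
By the ergodic theorem, almost surely all sample autocovariances converge to their expectations. On this event (i) holds for polynomials $G$. A compact subset of $\Hc$ lies within any prescribed distance of a finite set of polynomials, so (i) follows from (\ref{con}).

For $j\ge0$,
\[
\int_{-\pi}^\pi e^{-\ii j\lambda}\,d\mu_\rho^v=(1-\rho^2)\sum_{t\ge1}\rho^{2t-2+j}v_{t+j}v_t'\to Ev_jv_0',
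\]
because Ces\`aro convergence implies Abel convergence. So the nonnegative definite measures $\mu_\rho^v$ converge weakly to $f_v\,d\lambda$. The limit has no atoms, and (ii) follows.
\end{proof}

\begin{lemma}\label{l2}
Under \textup{A1} and \textup{A2}, almost surely there is an integer $K_0$ such that, for all $\tau\in\R^r\times\Psi$ and all unit vectors $a\in\R^r$,
\[
\sum_{t=1}^{K_0}\{a'\ve_t(\tau)\}^2\ge(2+m)^{-K_0}.
\]
\end{lemma}

\begin{proof}
Fix a path on which Lemma \ref{l1} holds for $u_t$. Then $u_t=O(t^{1/2})$, so $u(z)$ is analytic in $|z|<1$. Suppose that for every $k$ there are $\tau$ and $a$, depending on $k$, with
\begin{equation}\label{small}
\sum_{t=1}^k\{a'\ve_t(\tau)\}^2<(2+m)^{-k}.
\end{equation}
Limits below are taken as $k\to\infty$, along subsequences where necessary. We may suppose that $\psi=a'\Phi(\cdot;\vp)\to\psi^\infty$ in $\Hc$. Since $|\psi^\infty(0)|=1$, there is an $i_0$ with $\psi_{i_0}^\infty(0)\ne0$.

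Substitute $z=1-e^{-s}$ and put $h_i(s)=\psi_i(z)u_i(z)$. Each derivative of $h_i$ at $s=0$ converges. For a set of indices $S$ containing $i_0$, define
\[
F_S(s)=\sum_{i\in S}h_i(s)e^{(d_i-d_{i_0})s},\qquad w_S=2+\max_{i\in S}|d_i-d_{i_0}|.
\]
Call $S$ negligible if $w_S^NF_S^{(j)}(0)\to0$ for all integers $j,N\ge0$. For the full set $S=\{1,\ldots,r\}$,
\[
F_S(s)=e^{-d_{i_0}s}\sum_{t\ge1}a'\ve_t(\tau)(1-e^{-s})^{t-1}.
\]
By (\ref{small}), $F_S^{(j)}(0)=O((2+m)^{j-k/2})$, while $w_S\le(2+m)^2$. So the full set is negligible.

Suppose that $S$ is negligible and $w=w_S\to\infty$. We may suppose that each $y_i=(d_i-d_{i_0})/w$, $i\in S$, converges. Let $S'$ be the set of those $i$ for which the limit is zero. It contains $i_0$, and it is a proper subset of $S$ because $\max_i|y_i|\to1$. Fix $N\ge1$. The polynomials
\[
\prod_{i\in S'}(y-y_i)^N\qquad\text{and}\qquad\prod_{i\in S\setminus S'}(y-y_i)^N
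\]
have coprime limits, so their resultant is bounded away from zero. Hence there is a polynomial $\Pi$, of bounded degree and with bounded coefficients, that is congruent to $1$ modulo the first and to $0$ modulo the second. By Leibniz's rule,
\[
\Pi\Big(\frac1w\frac d{ds}\Big)F_S(s)=F_{S'}(s)+\sum_{i\in S}e^{wy_is}\sum_{l\ge N}\frac{\Pi^{(l)}(y_i)}{l!\,w^l}\,h_i^{(l)}(s),
\]
where the inner sum has boundedly many terms. At $s=0$, the $j$th derivative of the left side is $o(w^{-N})$, and that of the double sum is $O(w^{j-N})$. Thus $F_{S'}^{(j)}(0)=O(w^{j-N})$ for every $N$. As $w_{S'}\le w$ and $w\to\infty$, the set $S'$ is negligible.

After at most $r-1$ such steps we reach a negligible $S$ for which $w_S$ is bounded. We may suppose that $d_i-d_{i_0}\to\alpha_i$ for $i\in S$. Passing to the limit in each Taylor coefficient of $F_S$ gives
\[
\sum_{i\in S}\psi_i^\infty(z)(1-z)^{-\alpha_i}u_i(z)\equiv0.
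\]
Multiply by $(1-z)^b$, where $b>\max_i\alpha_i$. We obtain a nonzero row vector $G\in\Hc$ with $G[u]=0$. This contradicts Lemma \ref{l1}(i), since $f\ge cI_r$.
\end{proof}

\begin{lemma}\label{l3}
Under \textup{A1} and \textup{A2}, almost surely there are constants $c$ and $K$ with the following property. Let $2\le m\le n^{1/3}$, $\ell=[n/m^2]$ and $\rho=1-1/\ell$. Let $a\in\R^r$ be a unit vector and $g=a'G_\tau$. Then, for any arc $B$ on which $|1-\rho e^{\ii\lambda}|\ge1/4$,
\[
a'\Sigma_n(\tau)a\ge\frac c{m^2}\int_Bg\,d\mu_\rho\,g^*-Ke^{-m^2}.
\]
\end{lemma}

\begin{proof}
Put $k(z)=\{(1-z)/(1+m^{-1}-z)\}^m$. Then
\[
\|k\|_\infty\le1,\qquad |k(z)|\ge e^{-1/|1-z|},\qquad \|kg\|_\infty\le Km^m.
\]
For the last bound, note that $|k(z)(1-z)^{-d_i}|$ is at most $|1+m^{-1}-z|^{-d_i}\le m^m$ if $d_i\ge0$, and at most $2^m$ if $d_i<0$.

Let $w=(kg)[u]$. By (\ref{con}) and Parseval's identity,
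\[
n\,a'\Sigma_n(\tau)a\ge\sum_{t=1}^n\rho^{2t-2}w_t^2=\frac1{1-\rho^2}\int_{-\pi}^\pi|k|^2g\,d\mu_\rho\,g^*-\sum_{t>n}\rho^{2t-2}w_t^2.
\]
Here $(1-\rho^2)^{-1}\ge\ell/2\ge n/(4m^2)$, and $|k|^2\ge e^{-8}$ on $B$. Almost surely $\sup_N\|u\|_N<\infty$, so (\ref{con}) gives $\sum_{t\le N}w_t^2\le Km^{2m}N$ for all $N$. Therefore
\[
\sum_{t>n}\rho^{2t-2}w_t^2\le(1-\rho^2)\sum_{N>n}\rho^{2N-2}\sum_{t\le N}w_t^2\le Km^{2m}\rho^{2n}(n+\ell)\le Knm^{2m}e^{-2m^2}.
\]
The result follows because $m^{2m}\le e^{m^2}$.
\end{proof}

\begin{lemma}\label{l4}
Let \textup{A1} and \textup{A2} hold, and let $E(\ve_0\mid\F_{-\infty})=0$. With probability one, the following is true for every arc $B$ of positive length. If the integers $N$ and $\ell$ tend to infinity with $N\le\ell^{1/4}$, and $\rho=1-1/\ell$, then
\begin{equation}\label{L1}
\sum_J\Big\|\mu_\rho(J)-\int_Jf\,d\lambda\Big\|\to0,
\end{equation}
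where $J$ runs over the $N$ equal subarcs of $B$.
\end{lemma}

\begin{proof}
Let $\mathcal P_t=E(\cdot\mid\F_t)-E(\cdot\mid\F_{t-1})$. Since $E(u_t\mid\F_{-\infty})=0$, we have $u_t=\sum_{j\ge0}\mathcal P_{t-j}u_t$ in mean square. Given $\eta>0$, put
\[
\xi_t^{(j)}=\mathcal P_t\big\{(\mathcal P_tu_{t+j})1(|\mathcal P_tu_{t+j}|\le T)\big\},\qquad \widetilde u_t=\sum_{j=0}^M\xi_{t-j}^{(j)},
\]
with $M$ and then $T$ so large that $E|u_0-\widetilde u_0|^2\le\eta^2$. Thus $\widetilde u_t=W(L)\xi_t$, where $W$ is a matrix polynomial and $\xi_t$, which stacks the $\xi_t^{(j)}$, is a bounded stationary ergodic martingale difference sequence. Let $\Omega=E\xi_t\xi_t'$. The spectral density of $\widetilde u_t$ is $\widetilde f=W\Omega W^*/2\pi$.

We first prove (\ref{L1}) for $\widetilde u$. Fix a complex vector $b$, and let $\widehat\nu(h)=\int e^{-\ii h\lambda}d\nu$, where $\nu=b^*\mu_\rho^\xi b$. For $h\ge1$,
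\[
\widehat\nu(h)=(1-\rho^2)\sum_{t\ge1}\rho^{2t-2+h}(b^*\xi_{t+h})(\xi_t'b).
\]
This is a weighted sum of uniformly bounded martingale differences, and the squares of the weights sum to at most $2/\ell$. By Azuma's inequality,
\[
\Pr\Big(\max_{1\le h\le\ell}|\widehat\nu(h)|>\ell^{-1/3}\Big)\le K\ell\exp(-c\ell^{1/3}),
\]
which is summable in $\ell$. The Erd\H{o}s--Tur\'an inequality \cite[Chapter 1]{mont} states that, for any finite positive measure $\nu$ on the circle, any arc $J$ and any $H\ge1$,
\[
\Big|\nu(J)-\widehat\nu(0)\frac{|J|}{2\pi}\Big|\le K\Big\{\frac{\widehat\nu(0)}H+\sum_{h=1}^H\frac{|\widehat\nu(h)|}h\Big\},
\]
with $K$ absolute. Take $H=\ell$. Almost surely $\widehat\nu(0)\to b^*\Omega b$, and by the Borel--Cantelli lemma the right side is $O(\ell^{-1/3}\log\ell)$. Our arcs have $|J|\ge|B|\ell^{-1/4}$. Polarization, which needs only finitely many $b$, therefore gives
\[
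\mu_\rho^\xi(J)=|J|\{\Omega/2\pi+o(1)\}\qquad\text{uniformly in }J.
\]
The function $\widetilde u(z)-W(z)\xi(z)$ is a fixed polynomial, $W$ is uniformly continuous on the disc, and $|J|\to0$. Hence $\mu_\rho^{\widetilde u}(J)=\int_J\widetilde f\,d\lambda+o(|J|)$ uniformly in $J$, which gives (\ref{L1}) for $\widetilde u$.

Finally, for any partition into arcs,
\[
\sum_J\|\mu_\rho(J)-\mu_\rho^{\widetilde u}(J)\|\le\frac{1-\rho^2}{2\pi}\int_{-\pi}^\pi|u(z)-\widetilde u(z)|\{|u(z)|+|\widetilde u(z)|\}\,d\lambda.
\]
The right side does not depend on the partition. By the Cauchy inequality, Parseval's identity and the ergodic theorem, its upper limit is almost surely at most $\eta'=\eta\{2(E|u_0|^2)^{1/2}+\eta\}$. Keeping the partition fixed and using Lemma \ref{l1}(ii), we also get $\sum_J\|\int_J(f-\widetilde f)\,d\lambda\|\le\eta'$ for every partition. The upper limit of the sum in (\ref{L1}) is thus at most $2\eta'$. Letting $\eta\to0$ through a countable set completes the proof.
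\end{proof}

\end{document}
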